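\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,mathtools}
\usepackage{hyperref}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dsem}[1]{\llbracket #1\rrbracket_\lambda}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\jd}[3]{\langle #1\rangle\,#2\,\langle #3\rangle}
\newcommand{\cf}[4]{(#1\mid #2\mid #3\mid #4)}
\newcommand{\CC}{\mathbf C}
\newcommand{\VV}{\mathbf V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\inl}{\mathrm{left}}
\newcommand{\inr}{\mathrm{right}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\TerSeq}{\mathrm{TerSeq}}
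\newcommand{\qbit}{\kw{qbit}}
\newcommand{\bit}{\kw{bit}}
\newcommand{\sskip}{\kw{skip}}
\newcommand{\while}{\kw{while}\ b\ \kw{do}\ M}
\newcommand{\caseof}{\kw{case}\ y\ \kw{of}\
  \{\kw{left}\ x_1\to M_1\mid\kw{right}\ x_2\to M_2\}}
\newcommand{\defn}{f::x:A\to y:B\ \{M\}}

\begin{document}

\title{Quantum Programming with Inductive Datatypes:
Big-step Invariance by Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Big-step Invariance by Discounting}
\institute{}
\maketitle

\begin{abstract}
P\'echoux, Perdrix, Rennela and Zamdzhiev interpreted the quantum language QPL,
with inductive datatypes, loops and recursive procedures, in von Neumann
algebras. Their main theorem is big-step invariance: at every type, a
configuration denotes the sum of the results of its terminating runs. We give a
short proof of this theorem. We insert a scalar $\lambda\in[0,1]$ into the
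interpretation, so that each reduction step costs a factor $\lambda$. For
$\lambda<1$, soundness then determines the interpretation, because runs longer
than $n$ contribute at most $\lambda^{n+1}$. Scott-continuity in $\lambda$
finishes the proof. The argument needs no auxiliary language, normalisation
theorem, simulation or logical relation.
\end{abstract}

\section{Introduction}

A \emph{quantum program} branches whenever it performs a measurement, so in the
presence of loops or recursion it may terminate in infinitely many ways. An
operational semantics describes these runs one at a time, whereas a denotational
semantics describes the whole program by means of least fixpoints. To use the
second for reasoning about the first, one has to show that they agree.

P\'echoux, Perdrix, Rennela and Zamdzhiev~\cite{pprz} did so for an extension of
Selinger's language QPL~\cite{qpl} with inductive datatypes. They proved
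\emph{big-step invariance}: the denotation $\sem\cC$ of any configuration is the
sum of the denotations of the endpoints of its terminating reduction sequences.
One inequality follows from \emph{soundness}, the one-step equation
$\sem\cC=\sum_{\cC\leadsto\cD}\sem\cD$. The other does not, since this equation
allows an arbitrary value along a cycle of reductions. To obtain it, they add
bounded loops and procedures to the language, extend soundness to the new terms,
use strong normalisation of the bounded fragment, and compare bounded with
unbounded programs both operationally and denotationally.

We replace all of this by \emph{discounting}. We multiply the clauses of the
interpretation by a scalar $\lambda\in[0,1]$, in such a way that $\lambda=1$
gives the original semantics and soundness becomes
\[
  \dsem\cC=\lambda\sum_{\cC\leadsto\cD}\dsem\cD .
\]
Expanding this equation $n+1$ times leaves the terminating runs of length at
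most $n$ and a remainder of norm at most $\lambda^{n+1}$. So for $\lambda<1$,
the terminating runs account for all of $\dsem\cC$. The interpretation is
Scott-continuous in every parameter, including $\lambda$, and therefore they
account for all of $\sem\cC$ as well.

Big-step invariance implies soundness, so some check of the reduction rules
cannot be avoided. We make this check once, with the scalar in place, and the
rest of the proof consists of Proposition~\ref{prop:cont} and the few lines
after Theorem~\ref{thm:main}. From~\cite{pprz} we take only the definitions of
the language and its model, which we recall below. Every property of programs
that the proof needs, including soundness and the copying of classical values,
is proved here.

\section{Syntax of QPL}\label{sec:syntax}

Types are given by
$A,B::=X\mid I\mid\qbit\mid A+B\mid A\otimes B\mid\mu X.A$, and we put
$\bit\coloneqq I+I$. A type $P$ is \emph{classical} if $\qbit$ does not occur in
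it. Variable contexts $\Gamma,\Sigma$ assign closed types to variables, and
procedure contexts $\Pi$ list procedure names $f:A\to B$ with $A,B$ closed. The
judgement $\Pi\vdash\jd\Gamma M\Sigma$ says that the term $M$ turns the
variables $\Gamma$ into the variables $\Sigma$.

\begin{figure}[t]
\centering\small
$\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
c & \Gamma_c & \Sigma_c & h_c\\ \hline
\kw{new\ unit}\ u & \cdot & u:I & \id\\
y=\kw{left}\ x & x:A & y:A+B & \inl\\
y=\kw{right}\ x & x:B & y:A+B & \inr\\
x=(x_1,x_2) & x_1:A,\ x_2:B & x:A\otimes B & \id\\
(x_1,x_2)=x & x:A\otimes B & x_1:A,\ x_2:B & \id\\
y=\kw{fold}\ x & x:A[\mu X.A/X] & y:\mu X.A & \mathrm{fold}\\
y=\kw{unfold}\ x & x:\mu X.A & y:A[\mu X.A/X] & \mathrm{fold}^{-1}\\
\kw{discard}\ x & x:A & \cdot & \diamond\\
y=\kw{copy}\ x & x:P & x:P,\ y:P & \triangle\\
\kw{new\ qbit}\ q & \cdot & q:\qbit & (\ket0\bra0)^\ddagger\\
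\vec q\mathrel{{*}{=}}S & \vec q:\qbit & \vec q:\qbit & (S(-)S^\dagger)^\ddagger\\
b=\kw{measure}\ q & q:\qbit & b:\bit & \mathrm{meas}^\ddagger
\end{array}$
\caption{Atomic terms. Here $P$ is classical and $S$ is a unitary of the
appropriate arity. The last column is explained in \secref{sec:model} and
\secref{sub:types}.}
\label{fig:atomic}
\end{figure}

Each \emph{atomic} term $c$ of Figure~\ref{fig:atomic} has the judgements
$\Pi\vdash\jd{\Gamma,\Gamma_c}c{\Gamma,\Sigma_c}$. The other terms are formed as
follows, where we omit $\Pi$ when it plays no role.
{\small
\begin{gather*}
\frac{}{\jd\Gamma\sskip\Gamma}\qquad
\frac{\jd\Gamma M{\Gamma'}\quad\jd{\Gamma'}N\Sigma}{\jd\Gamma{M;N}\Sigma}\qquad
\frac{\jd{\Gamma,b:\bit}M{\Gamma,b:\bit}}
     {\jd{\Gamma,b:\bit}\while{\Gamma,b:\bit}}\\[1ex]
\frac{\jd{\Gamma,x_1:A}{M_1}\Sigma\qquad\jd{\Gamma,x_2:B}{M_2}\Sigma}
     {\jd{\Gamma,y:A+B}\caseof\Sigma}\\[1ex]
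\frac{\Pi,f:A\to B\vdash\jd{x:A}M{y:B}}
     {\Pi\vdash\jd\Gamma{\kw{proc}\ \defn}\Gamma}\qquad
\frac{(f:A\to B)\in\Pi}{\Pi\vdash\jd{\Gamma,x:A}{y=f(x)}{\Gamma,y:B}}
\end{gather*}}%
Terms are always understood together with their derivations.

\section{Operational Semantics of QPL}\label{sec:operational}

\paragraph{Configurations.}
\emph{Values} are given by
$v,w::=*\mid m\mid\kw{left}\ v\mid\kw{right}\ v\mid(v,w)\mid\kw{fold}\ v$.
Here $*$ has type $I$, a number $m$ has type $\qbit$ and points to the $m$-th
qubit of the quantum state, and the constructors are typed as in
Figure~\ref{fig:atomic}. The two values of type $\bit$ are
$\mathtt{ff}=\kw{left}\ *$ and $\mathtt{tt}=\kw{right}\ *$. A (well-formed)
\emph{configuration} $\cC=\cf MV\Omega\rho$ consists of:
\begin{itemize}
\item a term $\Pi\vdash\jd\Gamma M\Sigma$, whose $\Sigma$ we call the
  \emph{output context} of $\cC$;
\item an assignment $V$ of a value of type $A$ to every $x:A$ in $\Gamma$;
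\item a store $\Omega$, which lists a definition $f::x:A\to y:B\ \{N\}$ for each
  $f:A\to B$ in $\Pi$, where $\jd{x:A}N{y:B}$ is derived in the initial segment
  of $\Pi$ ending with $f$;
\item a positive $2^k\times2^k$ matrix $\rho$ with $\tr(\rho)\le1$, where the
  pointers in $V$ are $1,\dots,k$, each occurring once.
\end{itemize}
We write $\tr(\cC)\coloneqq\tr(\rho)$ and call $\cC$ \emph{terminal} if
$M=\sskip$.

\begin{figure}[t]
\centering\small
$\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
c & U & U' & E\\ \hline
\kw{new\ unit}\ u & \cdot & u=* & \id\\
y=\kw{left}\ x & x=v & y=\kw{left}\ v & \id\\
y=\kw{right}\ x & x=v & y=\kw{right}\ v & \id\\
x=(x_1,x_2) & x_1=v,\ x_2=w & x=(v,w) & \id\\
(x_1,x_2)=x & x=(v,w) & x_1=v,\ x_2=w & \id\\
y=\kw{fold}\ x & x=v & y=\kw{fold}\ v & \id\\
y=\kw{unfold}\ x & x=\kw{fold}\ v & y=v & \id\\
\kw{discard}\ x & x=v & \cdot & \tr\\
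y=\kw{copy}\ x & x=v & x=v,\ y=v & \id\\
\kw{new\ qbit}\ q & \cdot & q=k+1 & z\mapsto z\ket0\bra0\\
\vec q\mathrel{{*}{=}}S & \vec q=\vec m & \vec q=\vec m & S(-)S^\dagger\\
b=\kw{measure}\ q & q=m & b=\mathtt{ff} & \bra0-\ket0\\
b=\kw{measure}\ q & q=m & b=\mathtt{tt} & \bra1-\ket1
\end{array}$
\caption{Reduction of atomic terms, on a state with $k$ qubits.}
\label{fig:reduction}
\end{figure}

\paragraph{Reduction.}
Each row of Figure~\ref{fig:reduction} gives a rule
\[
  \cf c{V,U}\Omega\rho\leadsto\cf\sskip{V,U'}\Omega{(\id\otimes E)(\rho)},
\]
where $E$ acts on the qubits pointed to by $U$. If qubits are removed, the
remaining pointers are renumbered in order. States are not renormalised, so the
probability of a branch is recorded in its trace. The other rules are listed
next, showing only the components involved.
\begin{itemize}
\item $\sskip;N\leadsto N$.
\item If $\cf MV\Omega\rho\leadsto\cf{M'}{V'}{\Omega'}{\rho'}$, then
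  $\cf{M;N}V\Omega\rho\leadsto\cf{M';N}{V'}{\Omega'}{\rho'}$.
\item $(\caseof\mid V,y=\kw{left}\ v)\leadsto(M_1\mid V,x_1=v)$, and
  symmetrically for $\kw{right}$.
\item A loop $L=(\while)$ reduces to its unfolding
  \[
    L'=\kw{case}\ b\ \kw{of}\ \{\kw{left}\ u\to b=\kw{left}\ u\mid
    \kw{right}\ u\to b=\kw{right}\ u;(M;L)\}.
  \]
\item $\kw{proc}\ \defn$ reduces to $\sskip$ and appends its definition to
  $\Omega$.
\item $y=f(x)\leadsto M_\alpha$, where $M_\alpha$ is the body of $f$ in
  $\Omega$, renamed to have input $x$, output $y$ and otherwise fresh variables.
\end{itemize}
We adopt the naming conventions which these rules presuppose in~\cite{pprz}:
the renaming $M_\alpha$ is available and free of clashes, a declared procedure
name is fresh for the store, and the choice of fresh names does not count as
branching.

For a finite reduction sequence $r$, let $|r|$ be its number of steps and
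$\End(r)$ its last configuration. Let $\Seq_n(\cC)$ be the set of sequences from
$\cC$ with $|r|=n$, and let $\TerSeq_{\le n}(\cC)$ be the set of those with
$|r|\le n$ and $\End(r)$ terminal.

\section{W*-algebras}\label{sec:model}

Let $\CC$ be the opposite of the category of W*-algebras and normal completely
positive subunital maps, and let $\VV$ be its subcategory given by the normal
unital $*$-homomorphisms. Thus a morphism $A\to B$ has an \emph{underlying map}
$B\to A$. Sums and scalar multiples of morphisms are formed on underlying maps.
We use the following standard facts~\cite{cho-msc,cho,takesaki}.

\paragraph{Categorical Structure.}
The spatial tensor product, with unit $I=\mathbb C$, makes $\CC$ and $\VV$
symmetric monoidal. Direct sums are coproducts, with injections $\inl,\inr$ in
$\VV$ and copairing $[-,-]$. The canonical map
$(A\otimes B)+(A\otimes C)\to A\otimes(B+C)$ has an inverse $d$. Composition and
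tensor are bilinear. We suppress the coherence isomorphisms, including
symmetries: tensor factors are matched by the variables or pointers that label
them.

\paragraph{Order.}
Put $f\le g$ if $g-f$ is completely positive. Every homset of $\CC$ is then a
directed-complete partial order (dcpo) with least element $0$, and composition,
tensor and copairing are Scott-continuous. Since $\CC(I,I)$ is the interval
$[0,1]$ and $\lambda f=\lambda\otimes f$, the map $(\lambda,f)\mapsto\lambda f$
is Scott-continuous too. A morphism $s:I\to A$ is a normal positive functional
on $A$ with $s(1)\le1$. Positive functionals are completely positive, so
$s\le t$ holds exactly when $s(a)\le t(a)$ for all $0\le a\le1$.

\paragraph{Quantum Operations.}
A completely positive trace-nonincreasing map $E$ between matrix algebras gives
a morphism $E^\ddagger$ of $\CC$, whose underlying map is the adjoint of $E$ for
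the trace pairing. This assignment preserves identities, composition and tensor.
Viewing a state $\rho$ as the map $z\mapsto z\rho$, we get the functional
$\rho^\ddagger(a)=\tr(a\rho)$, and
$E^\ddagger\circ\rho^\ddagger=E(\rho)^\ddagger$. The morphism
$\mathrm{meas}^\ddagger:M_2(\mathbb C)\to I+I$ has underlying map
$(z,z')\mapsto z\ket0\bra0+z'\ket1\bra1$. In other words,
\begin{equation}\label{eq:meas}
  \mathrm{meas}^\ddagger=\inl\circ(\bra0-\ket0)^\ddagger
                        +\inr\circ(\bra1-\ket1)^\ddagger .
\end{equation}

\section{Denotational Semantics of QPL}\label{sec:den}

We now recall the interpretation of~\cite{pprz}, with the discount inserted, and
prove the main theorem.

\subsection{Interpretation of types and values}\label{sub:types}

A closed type $A$ denotes a W*-algebra $\sem A$. We have $\sem I=I$ and
$\sem\qbit=M_2(\mathbb C)$, while $+$ and $\otimes$ denote coproduct and tensor.
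Inductive types denote initial algebras in $\VV$. All we use about them is the
structure isomorphism $\mathrm{fold}:\sem{A[\mu X.A/X]}\to\sem{\mu X.A}$ in
$\VV$. A context denotes the tensor product of its types.

The discarding map $\diamond:A\to I$ has underlying map $z\mapsto z1$. For
classical $P$, the copy map $\triangle:\sem P\to\sem P\otimes\sem P$ is defined
by transporting the map induced by the diagonal $X\to X\times X$ of a set along
a $*$-isomorphism $\sem P\cong\ell^\infty(X)$. Its underlying map is therefore
multiplication, $a\otimes a'\mapsto aa'$.

A value $v:A$ with $j$ pointers denotes a morphism
$\sem v:\sem\qbit^{\otimes j}\to\sem A$ of $\VV$. The values $*$ and $m$ denote
identities, $\sem{(v,w)}=\sem v\otimes\sem w$, and the constructors $\kw{left}$,
$\kw{right}$, $\kw{fold}$ act by postcomposition with $\inl$, $\inr$,
$\mathrm{fold}$. For an assignment, $\sem V$ is the tensor product of the
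interpretations of its values.

\begin{lemma}\label{lem:values}
Every value satisfies $\diamond\circ\sem v=\tr^\ddagger$. A value of classical
type has no pointers and satisfies $\triangle\circ\sem v=\sem v\otimes\sem v$.
\end{lemma}
\begin{proof}
The first equation says that the underlying map of $\sem v$ is unital. The
components and the unfolding of a classical type are classical, so a classical
value has no subvalue of type $\qbit$. Hence $\sem v$ is a multiplicative
functional, and both sides of the second equation send $a\otimes a'$ to
$\sem v(a)\,\sem v(a')$. Normal maps that agree on elementary tensors are equal.
\qed\end{proof}

\subsection{Discounted interpretation of terms and configurations}

Let $\sem\Pi$ be the product of the dcpos $\CC(\sem A,\sem B)$ over the entries
$f:A\to B$ of $\Pi$. For $\lambda\in[0,1]$ and $\pi\in\sem\Pi$, a term
$\Pi\vdash\jd\Gamma M\Sigma$ denotes a morphism
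$\dsem M(\pi):\sem\Gamma\to\sem\Sigma$, defined by
\begin{align*}
\dsem\sskip(\pi)&=\id\\
\dsem c(\pi)&=\lambda\,(\id\otimes h_c)\qquad\text{for atomic }c\\
\dsem{M;N}(\pi)&=\lambda\,\dsem N(\pi)\circ\dsem M(\pi)\\
\dsem{\kw{case}\ \cdots}(\pi)
  &=\lambda\,[\dsem{M_1}(\pi),\dsem{M_2}(\pi)]\circ d\\
\dsem{\kw{proc}\ \cdots}(\pi)&=\lambda\,\id\\
\dsem{y=f(x)}(\pi)&=\lambda\,(\id\otimes\pi_f)\\
\dsem\while(\pi)&=\lfp\big(W_{\lambda,\dsem M(\pi)}\big),
\end{align*}
where $\lfp$ is the least fixpoint and
\[
  W_{\lambda,e}(g)=\lambda^3\,
  [\,\id\otimes\inl,\ \lambda^2\,g\circ e\circ(\id\otimes\inr)\,]\circ d .
\]
The exponents count reduction steps: leaving a loop takes three, and an
iteration takes five besides those of the body. Stores and configurations are
interpreted by $\dsem{\cdot}=()$ and
\begin{align*}
\dsem{\Omega,\ \defn}
  &=\big(\dsem\Omega,\ \lfp(\dsem M(\dsem\Omega,-))\big),\\
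\dsem{\cf MV\Omega\rho}
  &=\dsem M(\dsem\Omega)\circ\sem V\circ\rho^\ddagger\ :\ I\to\sem\Sigma .
\end{align*}
For $\lambda=1$ these are exactly the clauses of~\cite{pprz}, so we write
$\sem\cC\coloneqq\sem\cC_1$.

\begin{proposition}\label{prop:cont}
The interpretation is well-defined, and $\dsem M(\pi)$, $\dsem\Omega$ and
$\dsem\cC$ are Scott-continuous in $(\lambda,\pi)$, $\lambda$ and $\lambda$,
respectively. In particular, $\sem\cC=\bigvee_{\lambda<1}\dsem\cC$.
\end{proposition}
\begin{proof}
By induction on terms and then on stores. Each clause is built from scalar
multiplication, composition, tensor, copairing and $\lfp$. The first four are
continuous by \secref{sec:model}. If $H(p,g)$ is continuous, then so is
$p\mapsto\lfp(H(p,-))=\bigvee_i H(p,-)^i(0)$, being the supremum of a chain of
continuous functions. Finally, $1$ is the supremum of the directed set $[0,1)$.
\qed\end{proof}

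Two further properties can be read off the definition. If $\cT$ is terminal,
then $\dsem\cT=\sem V\circ\rho^\ddagger=\sem\cT$ does not depend on $\lambda$.
Moreover, every $\dsem\cC$ is $\rho^\ddagger$ followed by a morphism of $\CC$,
whose underlying map is positive and subunital, so
\begin{equation}\label{eq:bound}
  0\le\dsem\cC(a)\le\tr(\cC)\qquad\text{for }0\le a\le1 .
\end{equation}

\subsection{Soundness, Big-step Invariance and Adequacy}

\begin{theorem}[Discounted Soundness]\label{thm:sound}
A non-terminal configuration $\cC$ has one or two reducts. They are well-formed
and have the same output context as $\cC$, and for all $\lambda\in[0,1]$,
\[
  \tr(\cC)=\sum_{\cC\leadsto\cD}\tr(\cD)
  \qquad\text{and}\qquad
  \dsem\cC=\lambda\sum_{\cC\leadsto\cD}\dsem\cD .
\]
\end{theorem}
\begin{proof}
A direct check of each reduction rule, given in Appendix~\ref{app:sound}.
\qed\end{proof}

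We can now prove the main theorem of~\cite{pprz}.

\begin{theorem}[Big-step Invariance]\label{thm:main}
Every configuration $\cC$ satisfies
\[
  \sem\cC=\bigvee_{n=0}^\infty\ \sum_{r\in\TerSeq_{\le n}(\cC)}\sem{\End(r)} .
\]
\end{theorem}
\begin{proof}
For all $n\ge-1$ and $\lambda\in[0,1]$ we have
\begin{equation}\label{eq:expand}
  \dsem\cC=\sum_{r\in\TerSeq_{\le n}(\cC)}\lambda^{|r|}\sem{\End(r)}
  \ +\ \lambda^{n+1}\sum_{r\in\Seq_{n+1}(\cC)}\dsem{\End(r)},
\end{equation}
and the traces of the endpoints in the second sum add up to at most $1$. This
is trivial for $n=-1$. To pass from $n$ to $n+1$, move the terminal endpoints
from the second sum to the first, and apply Theorem~\ref{thm:sound} to the
others.

Let $s_n=\sum_{r\in\TerSeq_{\le n}(\cC)}\sem{\End(r)}$. Taking $\lambda=1$
in~\eqref{eq:expand} gives $s_n\le\sem\cC$. So the $s_n$ form a chain of
morphisms, and their supremum $s$ satisfies $s\le\sem\cC$.

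Now let $\lambda<1$ and $0\le a\le1$. By~\eqref{eq:expand}
and~\eqref{eq:bound},
\[
  \dsem\cC(a)\ \le\ s_n(a)+\lambda^{n+1}\ \le\ s(a)+\lambda^{n+1}
  \qquad\text{for all }n .
\]
Hence $\dsem\cC\le s$, and Proposition~\ref{prop:cont} gives
$\sem\cC=\bigvee_{\lambda<1}\dsem\cC\le s$.
\qed\end{proof}

Adequacy at all types follows as in~\cite{pprz}. For $\tr(\cC)=1$, the
probability of termination is
$\mathrm{Halt}(\cC)\coloneqq\sup_n\sum_{r\in\TerSeq_{\le n}(\cC)}\tr(\End(r))$.

\begin{corollary}[Adequacy]
If $\tr(\cC)=1$, then $(\diamond\circ\sem\cC)(1)=\mathrm{Halt}(\cC)$.
\end{corollary}
\begin{proof}
Compose Theorem~\ref{thm:main} with $\diamond$. Composition is linear and
continuous, and $(\diamond\circ\sem\cT)(1)=\tr(\cT)$ for terminal $\cT$ because
$\sem V$ is unital.
\qed\end{proof}

\begin{remark}
Letting $n\to\infty$ in~\eqref{eq:expand} for $\lambda<1$ shows that
$\dsem\cC=\sum_r\lambda^{|r|}\sem{\End(r)}$, where $r$ ranges over all
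terminating sequences from $\cC$. So the discounted interpretation is the
generating function of the results of $\cC$ by running time.
\end{remark}

\section{Conclusion and Related Work}

The proof in~\cite{pprz} adapts the bounded-recursion method of Pagani, Selinger
and Valiron~\cite{psv}. Later adequacy proofs for quantum languages also work
with finite syntactic approximations~\cite{tsukada,xu}, or else with logical
relations~\cite{vqpl}. For a first-order language one can also follow the
textbook route~\cite{winskel}, an induction on terms with an inner induction on
fixpoint approximants. For QPL this needs, in addition to the one-step check,
lemmas that compose the runs of subterms into runs of a term, and a further
induction along the store. Our proof never relates a fixpoint approximant to a
run, and never relates the runs of two different programs. It uses leastness of
the fixpoints only in Proposition~\ref{prop:cont} and in the routine
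Lemma~\ref{lem:frame}.

The ingredients of our argument are known. Discounting to force a unique
solution is classical in dynamic programming~\cite{blackwell}, and the limit
$\lambda\to1$ is Abel summation. Recording computation steps in a model so that
recursion becomes contractive is the idea of Escard\'o's metric model of
PCF~\cite{escardo}. Scalars have been used to count steps in weighted relational
models~\cite{lmmp} and in probabilistic coherence spaces~\cite{ehrhard}.

The closest work in the quantum setting is by Magnot~\cite{magnot}, who weights
execution paths of length $n$ by $q^n$ and shows that the Scott limit as $q\to1$
is the least-fixpoint denotation. There, the agreement between paths and
denotation comes from matching truncations of the path series with Kleene
approximants. Yu, Gao and Zhou~\cite{ygz} use another family of runtime weights,
under which the weakest-precondition equations of quantum loops have unique
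solutions. What we add is the observation that a discount placed in the
compositional semantics makes the matching of runs with approximants
unnecessary. We are not aware of an earlier proof of big-step invariance along
these lines.

To conclude, big-step invariance for QPL follows from a one-step equation, a
geometric bound and continuity in one scalar. The bound~\eqref{eq:bound} is
essential, and it holds because the model consists of subunital maps. In models
that admit infinite coefficients, such as that of~\cite{psv}, a substitute would
have to be established first.

\appendix

\section{Proof of Theorem~\ref{thm:sound}}\label{app:sound}

The clauses of the interpretation do not depend on the choice of names. We first
check that unused variables and procedures do not affect them either.

\begin{lemma}\label{lem:frame}
Let $\Pi\vdash\jd\Gamma M\Sigma$, let $\Pi'$ extend $\Pi$ by fresh names, and
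let $\Gamma'$ consist of fresh variables. Then
$\Pi'\vdash\jd{\Gamma',\Gamma}M{\Gamma',\Sigma}$, and this judgement is
interpreted at $\pi'\in\sem{\Pi'}$ by
$\id_{\sem{\Gamma'}}\otimes\dsem M(\pi)$, where $\pi$ is the restriction of
$\pi'$ to $\Pi$.
\end{lemma}
\begin{proof}
By induction on the derivation. Every rule remains valid in the larger contexts.
The equation is immediate for atomic terms, $\sskip$, declarations and calls.
For $M;N$ it is functoriality of $\id\otimes-$. For $\kw{case}$ it is the
identity $\id\otimes([g_1,g_2]\circ d)=[\id\otimes g_1,\id\otimes g_2]\circ d$,
whose two sides agree after precomposition with $\id\otimes\inl$ and with
$\id\otimes\inr$. The same identity gives
$\id\otimes W_{\lambda,e}(g)=W_{\lambda,\id\otimes e}(\id\otimes g)$. Since
$\id\otimes-$ is continuous and preserves $0$, it follows that
$\id\otimes\lfp(W_{\lambda,e})=\lfp(W_{\lambda,\id\otimes e})$, which settles
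$\kw{while}$.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:sound}.}
We argue by induction on the term of $\cC$; only the last case uses the
induction hypothesis. Write $\pi=\dsem\Omega$ for the interpretation of the
store of $\cC$. In every case the types force the values to have the shapes
required by the rules, so the reducts are exactly those described. They are
well-formed by the formation rules of \secref{sec:syntax}, together with
Lemma~\ref{lem:frame} where it is cited. The state $\rho$ changes only in the
first and last cases, so the trace equation is trivial in the others.

\paragraph{Atomic terms.}
Let $\cC=\cf c{V,U}\Omega\rho$. Summing over the one or two rows of
Figure~\ref{fig:reduction} for $c$, the map $\sum E$ preserves traces, which
gives the trace equation. We also have
\[
  h_c\circ\sem U=\sum\sem{U'}\circ E^\ddagger .
\]
For the first seven rows this is the definition of the interpretation of values,
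with $\mathrm{fold}^{-1}\circ\mathrm{fold}=\id$ in the seventh. For
$\kw{discard}$ and $\kw{copy}$ it is Lemma~\ref{lem:values}, which also shows
that copying duplicates no pointer. For new qubits and unitaries,
$h_c=E^\ddagger$ and pointers denote identities. For measurement it
is~\eqref{eq:meas}. Renumbering pointers only relabels tensor factors, so
\begin{align*}
  \dsem\cC
  &=\lambda\,\big(\sem V\otimes(h_c\circ\sem U)\big)\circ\rho^\ddagger\\
  &=\lambda\sum\sem{V,U'}\circ\big((\id\otimes E)(\rho)\big)^\ddagger
   =\lambda\sum_{\cC\leadsto\cD}\dsem\cD .
\end{align*}

\paragraph{Case distinctions.}
We have $\sem{V,y=\kw{left}\ v}=(\id\otimes\inl)\circ\sem{V,x_1=v}$ and
\[
  \dsem{\kw{case}\ \cdots}(\pi)\circ(\id\otimes\inl)=\lambda\,\dsem{M_1}(\pi),
\]
because $d\circ(\id\otimes\inl)=\inl$. Together these give the claim. The case
of $\kw{right}$ is symmetric.

\paragraph{Loops.}
Let $L=(\while)$ have unfolding $L'$, and put $g=\dsem L(\pi)$ and
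$e=\dsem M(\pi)$. The right branch of $L'$ contains one atomic term and two
semicolons besides $M$ and $L$, so
\[
  \lambda\,\dsem{L'}(\pi)
  =\lambda^2\,[\,\lambda\,(\id\otimes\inl),\
     \lambda^3\,g\circ e\circ(\id\otimes\inr)\,]\circ d
  =W_{\lambda,e}(g)=g .
\]

\paragraph{Declarations.}
The extended store is well-formed by the premise of the formation rule for
$\kw{proc}$. The declaration denotes $\lambda\,\id$, and its reduct $\sskip$
denotes $\id$ in any store.

\paragraph{Calls.}
Let $M$ be the body of $f$, and let $\pi_0$ interpret the part of the store
before $f$. The fixpoint equation for $\pi_f$ reads
$\pi_f=\dsem M(\pi_0,\pi_f)$, and $(\pi_0,\pi_f)$ is a restriction of $\pi$. By
Lemma~\ref{lem:frame}, the term $M_\alpha$ is well-formed in the contexts of the
call, and
\[
  \lambda\,\dsem{M_\alpha}(\pi)=\lambda\,(\id\otimes\pi_f)=\dsem{y=f(x)}(\pi).
\]

\paragraph{Sequential composition.}
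Let $\cC=\cf{M;N}V\Omega\rho$. If $M=\sskip$, the claim is
$\dsem{\sskip;N}(\pi)=\lambda\,\dsem N(\pi)$, which holds by definition.
Otherwise put $\cC_0=\cf MV\Omega\rho$. The reducts
$\cD_0=\cf{M'}{V'}{\Omega'}{\rho'}$ of $\cC_0$ correspond bijectively to the
reducts $\cD=\cf{M';N}{V'}{\Omega'}{\rho'}$ of $\cC$, with equal traces. The
store $\Omega'$ extends $\Omega$, so $\dsem{\Omega'}$ restricts to $\pi$. By
Lemma~\ref{lem:frame}, $\cD$ is well-formed and
$\dsem\cD=\lambda\,\dsem N(\pi)\circ\dsem{\cD_0}$. The induction hypothesis for
$\cC_0$ now gives the trace equation, and
\[
  \dsem\cC=\lambda\,\dsem N(\pi)\circ\dsem{\cC_0}
  =\lambda\sum_{\cC_0\leadsto\cD_0}\lambda\,\dsem N(\pi)\circ\dsem{\cD_0}
  =\lambda\sum_{\cC\leadsto\cD}\dsem\cD .
\]
This covers all non-terminal configurations.
\qed

\end{document}
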